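\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Wi}{\widetilde}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Macroscopic dimension in a homology class]{On macroscopic dimension of manifolds in a given homology class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M30; Secondary 53C23, 55P62, 57N65}

\begin{abstract}
We find the least macroscopic dimension of the universal covering of a closed $n$-manifold, $n\ge4$, which has fundamental group $\pi$ and represents a nonzero multiple of a given class $0\ne\alpha\in H_n(\pi;\Q)$. It equals $\max\{2,\lceil n/(k+1)\rceil\}$, where $k$ is the depth of $\alpha$ in a natural filtration of group homology. This holds for all finitely presented groups, both for Gromov's dimension $\dim_{mc}$ and for Dranishnikov's dimension $\dim_{MC}$. In particular, for every $n\ge 4$ there is a closed $n$-manifold with $\dim_{mc}\Wi M=2$ and $\dim_{MC}\Wi M=n$.
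\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

Macroscopic dimension goes back to Gromov's work on positive scalar curvature~\cite{G}. He conjectured that the universal covering of a closed $n$-manifold of positive scalar curvature is at most $(n-2)$-dimensional on the large scale. A proof has recently been announced in~\cite{O}; we do not use it. The invariant has two versions, due to Gromov and to Dranishnikov~\cite{D1}. We state them in terms of covers (see \cite[Propositions 2.1 and 2.5]{D3}).

\begin{defin}
A proper metric space $X$ has $\dim_{mc}X\le d$ if it admits a uniformly bounded open cover of order at most $d+1$. It has $\dim_{MC}X\le d$ if such a cover can be chosen with a positive Lebesgue number.
\end{defin}

We treat the two versions together and write $\bullet$ for either $mc$ or $MC$. For a group $\pi$, let $A_{mc}$ be the ring of all functions $\pi\to\Z$ and let $A_{MC}$ be the subring of bounded functions. Both are $\pi$-modules and contain the constants $\Z$.

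Let $M$ be a closed oriented $n$-manifold with fundamental group $\pi$ and classifying map $f:M\to B\pi$. Dranishnikov's characterization \cite[Theorems 5.4 and 6.1]{D3} can be written as
$$
(*)\qquad \dim_\bullet\Wi M<n\quad\Longleftrightarrow\quad f_*[M]\in\ker\{H_n(\pi;\Z)\to H_n(\pi;A_\bullet)\}.
$$
From it he derived the inequality $\dim_{mc}\Wi M<\dim_{MC}\Wi M=n$ for rationally essential manifolds whose group is a geometrically finite amenable duality group with $cd(\pi)>n$. Here {\em rationally essential} means that $f_*[M]\ne0$ in $H_n(\pi;\Q)$.

Bolotov and Dranishnikov~\cite{BD} later showed that $\dim_{mc}\Wi M<n$ implies $\dim_{mc}\Wi M\le n-2$ when $n\ge5$ and $\Wi M$ is not spin. Di Cerbo, Dranishnikov and Jauhari~\cite{DDJ} separated the two dimensions on symmetric products of surfaces. To our knowledge, no gap larger than two has been established, and no analog of $(*)$ has been found for the lower values of the dimension.

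These lower values are not determined by $f_*[M]$. For instance, for $3\le a\le n-2$ both $T^a\times S^{n-a}$ and the boundary of a regular neighborhood of the $2$-skeleton of $T^a$ in $\R^{n+1}$ represent zero, and their coverings have macroscopic dimensions $a$ and $2$. So the question is how small the dimension can be in a given class.

Put $\bar A=A_\bullet/\Z$. The sequence $0\to\Z\to A_\bullet\to\bar A\to0$ gives iterated connecting homomorphisms
$$
\partial^k:H_{n+k}(\pi;\bar A^{\otimes k}\otimes\Q)\to H_n(\pi;\Q).
$$
Let $\depth_\bullet\alpha$ be the supremum of those $k\ge0$ for which $\alpha$ lies in the image of $\partial^k$. We say that $M$ {\em rationally represents} $\alpha$ if $f_*[M]=t\alpha$ with $t\ne0$ for some map $f:M\to B\pi$ inducing an isomorphism of the fundamental groups.

\begin{thm}\label{main}
Let $\pi$ be a finitely presented group, $n\ge4$, $2\le d\le n$, and $\alpha\in H_n(\pi;\Q)$. The following are equivalent:

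(1) $\alpha$ is rationally represented by a closed oriented $n$-manifold $M$ with $\dim_\bullet\Wi M\le d$;

(2) the same holds with $M$ smooth and stably parallelizable;

(3) $d\,(\depth_\bullet\alpha+1)\ge n$.

For $\alpha\ne0$ the least value of $\dim_\bullet\Wi M$ over all $M$ that rationally represent $\alpha$ is
$$
\max\Big\{2,\ \Big\lceil\frac{n}{\depth_\bullet\alpha+1}\Big\rceil\Big\}.
$$
\end{thm}

For $d=n-1$ condition (3) is the rational form of the right side of $(*)$. The theorem shows that once the minimum is below $n$, it is at most $\lceil n/2\rceil$. For nilpotent groups we compute the depth and obtain the following.

\begin{thm}\label{nilp}
Let $\pi$ be a finitely generated torsion-free nilpotent group with $cd(\pi)=m$, and let $n\ge4$. Every nonzero class in $H_n(\pi;\Q)$ is rationally represented by a closed manifold $M$ with
$$
\dim_{mc}\Wi M=\max\Big\{2,\Big\lceil\frac n{m-n+1}\Big\rceil\Big\},\qquad \dim_{MC}\Wi M=n .
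$$
No rationally essential $n$-manifold with the group $\pi$ has a smaller value of $\dim_{mc}\Wi M$.
\end{thm}

For $\pi=\Z^m$ with $m\ge 3n/2-1$ this gives $\dim_{mc}\Wi M=2$ and $\dim_{MC}\Wi M=n$. This is the largest possible gap. Indeed, $\dim_{mc}\Wi M\le1$ forces $\pi$ to be virtually free~\cite{CLL}, and then $\dim_{MC}\Wi M\le\operatorname{asdim}\pi\le1$.

After the preparations of \S\S 2--3, we prove the lower bound in \S4. It holds with arbitrary coefficients. The manifolds are constructed in \S5. In \S6 we show that the integral version of Theorem~\ref{main}, stated for finite complexes, is true for $d\ge n/2$ and can fail for $d=n/2-1$. Thus, the passage to multiples cannot be avoided. In \S7 we prove Theorem~\ref{nilp} and an upper bound for individual manifolds, which determines $\dim_{mc}$ up to one for the examples of~\cite{DDJ}.

\section{Controlled maps}

Throughout, $\pi$ is finitely presented, $X$ is a finite connected simplicial complex with the fundamental group $\pi$, and $f:X\to B\pi$ is its classifying map. The metric on $\Wi X$ is lifted from a geodesic metric on $X$.

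We write $A=A_\bullet$. For an abelian group $L$, the group $L\otimes A$ consists of the functions $s:\pi\to L$ whose values generate a finitely generated subgroup (case $mc$), or form a finite set (case $MC$). This is clear for cyclic $L$, and it passes to finite sums and directed unions. Whenever $\pi$ acts on the target, it acts on functions by
\begin{equation}\label{action}
(\gamma s)(g)=\gamma\, s(\gamma^{-1}g).
\end{equation}
On $L\otimes A$ this is the diagonal action.

Let $Y_d=\pi^{*(d+1)}$ be the join of $d+1$ copies of $\pi$. Its vertices are the pairs $(g,i)$ with $0\le i\le d$, and vertices with distinct second coordinates span a simplex. Ordering the vertices by the second coordinate, we also regard $Y_d$ as a simplicial set. It is a $(d-1)$-connected free $\pi$-complex, and $E=\bigcup_d Y_d$ is a model for $E\pi$.

\begin{defin}
A continuous map $q:\Wi X\to Y_d$ is {\em controlled} if for every compact $C\subset\Wi X$ the maps $\gamma^{-1}q\gamma|_C$, $\gamma\in\pi$, have their images in one finite subcomplex (case $mc$), or form a finite set (case $MC$).
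\end{defin}

These are versions of the coarsely equivariant and almost equivariant maps of \cite{D3,D1}, and the next statement is a version of \cite[Theorems 2.2 and 2.4]{D3}.

\begin{prop}\label{controlled}
We have $\dim_\bullet\Wi X\le d$ if and only if there is a controlled map $q:\Wi X\to Y_d$. The map can be taken cellular for some subdivision of $X$.
\end{prop}
\begin{proof}
Fix a compact $C$ such that every unit ball of $\Wi X$ lies in a translate of $C$.

Let $q$ be controlled. There is a finite $S\subset\pi$ with $q(\gamma C)\subset(\gamma S)^{*(d+1)}$ for all $\gamma$. The preimage of the open star of $(g,i)$ is then contained in $gS^{-1}C$. So these preimages form a uniformly bounded open cover of order at most $d+1$. In the case $MC$ the translates of this cover induce only finitely many covers of $C$. Hence it has a positive Lebesgue number.

Conversely, let $\mathcal U$ be a uniformly bounded open cover of order at most $d+1$. A partition of unity maps $\Wi X$ to the nerve of $\mathcal U$. For a simplex $\sigma$ of the nerve, let $U_\sigma$ be the corresponding intersection, and choose $g_\sigma\in\pi$ such that $g_\sigma C$ meets $U_\sigma$. Send the barycenter of $\sigma$ to $(g_\sigma,\dim\sigma)$. This defines a simplicial map of the subdivided nerve to $Y_d$. Let $q$ be the composition. If $U_\sigma$ meets $\gamma C$, then $\gamma^{-1}g_\sigma$ lies in a fixed finite set. So $q$ is controlled in the case $mc$. This is preserved by a cellular approximation which keeps the image of each simplex in the smallest subcomplex containing it.

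In the case $MC$, first subdivide $X$ so that each closed vertex star of $\Wi X$ lies in an element of $\mathcal U$. Then the map to the nerve can be taken simplicial, and $q$ is simplicial on the barycentric subdivision. It is controlled, since there are only finitely many simplicial maps between two finite complexes.
\end{proof}

We now construct a universal space for such maps. Let $T$ be a simply connected simplicial $\pi$-set. An {\em exhaustion} of $T$ is a directed family $\mathcal Q$ of simply connected subcomplexes with finitely generated homotopy groups, such that $\mathcal Q$ covers $T$ and every translate of a member lies in a member. Define
$$
\Pi T=\bigcup_{Q\in\mathcal Q}(\Sing|Q|)^\pi
$$
in the case $mc$. In the case $MC$ let $\Pi T\subset T^\pi$ consist of the families of simplices that take finitely many values. In both cases $\pi$ acts by \eqref{action}.

The first space is a directed union of products of Kan complexes, and the second is a directed union of finite powers of $T$. Hence $\Pi T$ is simply connected and, naturally in $T$,
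\begin{equation}\label{homotopy}
\pi_i(\Pi T)=\pi_i(T)\otimes A.
\end{equation}
For $d\ge2$ we exhaust $Y_d$ by the finite joins $S^{*(d+1)}$ and put
$$
B_d=|E\times\Pi Y_d|/\pi .
$$
This is a bundle over $B\pi$, and its fundamental group is $\pi$.

\begin{prop}\label{universal}
(1) If there is an equivariant map $s:\Wi X\to|\Pi Y_d|$, then $\dim_\bullet\Wi X\le d$. This applies whenever $f$ lifts to $B_d$.

(2) For $n\ge4$, every class in the image of $H_n(B_d;\Q)\to H_n(\pi;\Q)$ is rationally represented by a closed stably parallelizable manifold $M$ with $\dim_\bullet\Wi M\le d$.
\end{prop}
\begin{proof}
(1) Let $ev_g:|\Pi Y_d|\to|Y_d|$ be the evaluation at $g\in\pi$, and let $q=ev_1\circ s$. Then $\gamma^{-1}q\gamma=ev_{\gamma^{-1}}\circ s$. Since $s$ takes compact sets into finite subcomplexes, $q$ is controlled.

(2) By Serre's theorem, a nonzero multiple of any class in $H_n(B_d;\Q)$ is the image of the fundamental class of a stably framed manifold $M\to B_d$. Since $n\ge4$ and $\pi$ is finitely presented, framed surgery in dimensions $0$ and $1$ makes this map an isomorphism on the fundamental groups. Apply (1).
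\end{proof}

\section{Depth of a homology class}

We use homology of $\pi$ with coefficients in a chain complex \cite[VII.5]{Br}. Let $J$ be the complex $\Z\to A$ placed in degrees $0$ and $-1$. It projects onto $\Z$.

\begin{defin}
For a $\pi$-module $L$, let $F^kH_n(\pi;L)$ be the image of
$$
H_n(\pi;J^{\otimes k}\otimes L)\to H_n(\pi;L).
$$
We set $\depth_\bullet\alpha=\sup\{k\mid\alpha\in F^k\}$.
\end{defin}

Evaluation at $1\in\pi$ splits $\Z\to A$ as a map of abelian groups. So $J^{\otimes k}\otimes L$ is quasi-isomorphic to $\bar A^{\otimes k}\otimes L$ placed in degree $-k$, and $F^k$ is the image of
$$
\partial^k:H_{n+k}(\pi;\bar A^{\otimes k}\otimes L)\to H_n(\pi;L),
$$
as in the introduction. This is the usual construction of an Adams filtration, applied to the ring map $\Z\to A$.

The first term $F^1H_n(\pi;\Z)$ is the kernel in $(*)$. Indeed, by the description of $L\otimes A$ in \S2, chains with coefficients in $A_{mc}$ are the coarsely equivariant chains of~\cite{D3}. For finite $B\pi$ they compute $H^{lf}_*(E\pi;\Z)$. The corresponding remark on $A_{MC}$ is due to Marcinkowski (see the proof of \cite[Theorem 6.3]{D3}). Subgroups of small classes of this kind were first considered by Brunnbauer and Hanke~\cite{BH}.

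\begin{prop}\label{depth}
(1) If $0\ne\alpha\in H_n(\pi;L)$, then $\depth_\bullet\alpha\le cd(\pi)-n$.

(2) For homology classes $\alpha$ of $\pi$ and $\alpha'$ of $\pi'$,
$$\depth_\bullet(\alpha\times\alpha')\ge\depth_\bullet\alpha+\depth_\bullet\alpha'.$$
\end{prop}
\begin{proof}
(1) The domain of $\partial^k$ vanishes for $n+k>cd(\pi)$.

(2) Pulling back functions along the two projections gives a chain map $J_\pi^{\otimes k}\otimes J_{\pi'}^{\otimes l}\to J_{\pi\times\pi'}^{\otimes(k+l)}$ compatible with the projections to $\Z$.
\end{proof}

\section{Obstruction to the inequality $\dim_\bullet\Wi X\le d$}

\begin{thm}\label{lower}
If $\dim_\bullet\Wi X\le d$ and $kd<n$, then for every $\pi$-module $L$
$$f_*H_n(X;L)\subset F^kH_n(\pi;L).$$
\end{thm}
\begin{proof}
We may assume that $k\ge1$. Let $q:\Wi X\to Y_d$ be a controlled cellular map, and let $C_*=C_*(Y_d)$. Assign to a chain $c$ of $\Wi X$ the function $g\mapsto gq_*(g^{-1}c)$. Since $q$ is controlled, this function belongs to $C_*\otimes A$. We obtain an equivariant chain map $C_*(\Wi X)\to C_*\otimes A$. Its image lies in the subcomplex $G$ given by
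$$
G_i=C_i\otimes A\quad (i>0),\qquad G_0=(\varepsilon\otimes1)^{-1}(\Z),
$$
where $\varepsilon:C_0\to\Z$ is the augmentation. The complex $G$ is augmented by $\varepsilon\otimes1:G_0\to\Z$. Using a diagonal approximation we get an equivariant augmentation preserving chain map
$$
C_*(\Wi X)\to C_*(\Wi X)^{\otimes k}\to G^{\otimes k}.
$$
Hence $f_*$ factors through $H_n(\pi;G^{\otimes k}\otimes L)$.

The quotient complex $G^{\otimes k}/G_0^{\otimes k}$ lies in degrees $1,\dots,kd$. Each of its terms is a sum of tensor products having a free $\Z\pi$-module as a factor. Such modules are induced, so they have no homology in positive degrees, and this remains true after tensoring with $L$. Since $n>kd$, the homomorphism
$$
H_n(\pi;G_0^{\otimes k}\otimes L)\to H_n(\pi;G^{\otimes k}\otimes L)
$$
is onto.

Let $J'$ be the complex $G_0\to C_0\otimes A$ in degrees $0$ and $-1$. The kernel of the projection $(J')^{\otimes k}\otimes L\to G_0^{\otimes k}\otimes L$ consists of induced modules in negative degrees. Since $n\ge1$, this projection is also surjective on $H_n(\pi;-)$. Thus every class in the image of $f_*$ comes from $H_n(\pi;(J')^{\otimes k}\otimes L)$. Finally, $\varepsilon\otimes1$ defines a chain map $J'\to J$ over $\Z$.
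\end{proof}

\begin{cor}\label{cd}
Let $M$ be a closed oriented $n$-manifold with $f_*[M]\ne0$ in $H_n(\pi;\Z)$ and $cd(\pi)<\infty$. Then
$$
\dim_{mc}\Wi M\ge\frac n{cd(\pi)-n+1}.
$$
\end{cor}
\begin{proof}
For $k=cd(\pi)-n+1$ we have $F^kH_n(\pi;\Z)=0$.
\end{proof}

\section{Realization of rational classes}

In view of Proposition~\ref{universal}, we have to lift deep classes to $B_d$. We describe $Y_d$ rationally by polynomial differential equations, following Sullivan~\cite{S}. Then we extend scalars to $A$, much as in Haefliger's model for a space of sections~\cite{H}. Our modules are neither nilpotent nor of finite type, so we include the proofs. The main step is Proposition~\ref{key}.

\subsection*{Models}
Let $(\Omega_p,\delta)$ be the algebra of rational polynomial forms on $\Delta^p$. These algebras form a simplicial differential graded algebra $\Omega$. For a free simplicial $\pi$-set $T$ and a $\Q\pi$-module $L$, let $\Omega^j(T;L)$ be the space of equivariant simplicial maps $T\to\Omega^j\otimes L$. We use the following standard facts~\cite{S}. The complex $\Omega^*(T;L)$ computes $H^*(T/\pi;L)$. Restrictions to invariant subcomplexes are surjective. The closed forms in $\Omega^j\otimes L$ make up a simplicial group of type $K(L,j)$.

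Let $N=N_d\oplus\dots\oplus N_r$ be a graded $\Q\pi$-module, $d\ge2$, and let $SN$ be its graded symmetric algebra. Put
$$
\mathcal C^j(N;L)=\bigoplus_{t=0}^j\Omega^{j-t}\big(E;\Hom((SN)_t,L)\big).
$$
Choose a homogeneous basis of $N$ with coordinates $y^\nu$, the coordinates on $N_i$ having degree $i$. The restriction $\phi_x$ of $\phi\in\mathcal C^j(N;L)$ to a $p$-simplex $x$ of $E$ is a possibly infinite sum of monomials in the $y^\nu$ with coefficients in $\Omega_p\otimes L$.

Let $R$ be a $\Z$-graded $\Omega_p$-algebra, commutative in the graded sense. For
$$\omega\in N(R):=\bigoplus_iR^i\otimes N_i$$
the value $\phi_x(\omega)\in R^j\otimes L$ is defined, since only finitely many coordinates of $\omega$ are nonzero. It does not depend on the basis.

A {\em model} is a module $N$ with a collection $P=(P_i)$ of elements $P_i\in\mathcal C^{i+1}(N_{<i};N_i)$ such that
$$
DP_i=0,\qquad\text{where}\quad D=\delta+\sum_\nu P^\nu\frac{\partial}{\partial y^\nu}.
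$$
Here $P^\nu$ are the coordinates of $P$, the derivatives act from the left, and $\delta$ acts on the coefficients. Each monomial occurs in only finitely many $P_x^\nu$, so $D$ is well defined. It is an odd derivation, and $DP=0$ gives $D^2=0$. If $R$ is a differential algebra over $\Omega_p$, the chain rule gives
\begin{equation}\label{chain}
\delta\omega=P_x(\omega)\quad\Longrightarrow\quad\delta(\phi_x(\omega))=(D\phi)_x(\omega).
\end{equation}

The {\em realization} of the model is the free simplicial $\pi$-set $Z$ whose $p$-simplices are the pairs
$$
(x,\omega)\in E_p\times N(\Omega_p)\quad\text{with}\quad \delta\omega=P_x(\omega).
$$
Let $Z_i$ be the realization of $N_{\le i}$, so that $Z_{d-1}=E$. By \eqref{chain}, $P_i$ defines a closed form on $Z_{i-1}$. By the Poincar\'e lemma, $Z_i\to Z_{i-1}$ is a principal fibration with fiber $K(N_i,i)$. Thus $Z$ is simply connected and $\pi_i(Z)=N_i$.

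The following is a form of the Hirsch lemma.

\begin{prop}\label{hirsch}
For every $L$ the evaluation $\mathcal C^*(N;L)\to\Omega^*(Z;L)$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
We use induction on $r$, starting from $N=0$. Let $V=N_r$. For a simplicial $\pi$-set $T$ over $Z_{r-1}$ put $T'=T\times_{Z_{r-1}}Z_r$ and
$$
\mathcal H^*(T)=\bigoplus_{a\ge0}\Omega^{*-ar}(T;\Hom(S^aV,L)).
$$
The differential is $\delta+\sum P^\nu\partial/\partial y^\nu$, with the sum over the coordinates of $V$. The filtration by $a$ is finite in each degree. So the induction hypothesis shows that $\mathcal C^*(N;L)\to\mathcal H^*(Z_{r-1})$ is a quasi-isomorphism.

It remains to consider the evaluation $\mathcal H^*(T)\to\Omega^*(T';L)$. Both sides take colimits in $T$ to limits and inclusions to surjections. By induction on skeleta, the five lemma and the Milnor sequence, it suffices to treat $T=\pi\times\Delta^p$. There $P_r=\delta\lambda$, and a shift of the variables by $\lambda$ reduces us to $P_r=0$. Then the assertion is that polynomials in the fundamental class identify $\Hom(SV,L)$ with $H^*(K(V,r);L)$. This follows from the Cartan--Serre computation $H_*(K(V,r);\Q)=SV$, which extends to all vector spaces $V$ by direct limits.
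\end{proof}

\begin{prop}\label{model}
For $2\le d\le n$ there are a model with $N=N_d\oplus\dots\oplus N_n$ and an equivariant simplicial map $Y_d\to Z$ inducing isomorphisms $\pi_i(Y_d)\otimes\Q\to\pi_i(Z)$ for $i\le n$.
\end{prop}
\begin{proof}
Begin with $Y_d\subset E=Z_{d-1}$. Suppose that $Y_d\to Z_{i-1}$ is an isomorphism on rational homotopy groups below degree $i$. Put $N_i=\pi_i(Y_d)\otimes\Q$. By the rational Hurewicz theorem, $H_j(Z_{i-1},Y_d;\Q)$ is zero for $j\le i$ and equals $N_i$ for $j=i+1$. Hence
$$
H^{i+1}(Z_{i-1}/\pi,Y_d/\pi;N_i)=\Hom_\pi(N_i,N_i).
$$
By Proposition~\ref{hirsch}, the identity is represented by a pair
$$P_i\in\mathcal C^{i+1}(N_{<i};N_i),\qquad \eta\in\Omega^i(Y_d;N_i),$$
where $DP_i=0$ and $\delta\eta$ is the pull-back of $P_i$. The element $P_i$ defines $Z_i$, and $\eta$ defines a lift $Y_d\to Z_i$. The induced map
$$\pi_{i+1}(Z_{i-1},Y_d)\to\pi_{i+1}(Z_{i-1},Z_i)=N_i$$
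is, up to sign, the evaluation of the chosen class. So the lift is a rational isomorphism on $\pi_i$.
\end{proof}

We fix this model for the rest of the section.

\subsection*{Extension of scalars}
Let $\Omega(b)\subset\Omega$ be the additive subgroup generated by the products of at most $b$ factors $t_l$ or $\delta t_l$, where $t_l$ are the barycentric coordinates. It is a simplicial subgroup, finitely generated in each simplicial dimension.

Call a subcomplex $Q\subset Z$ {\em bounded} if there are a finite subcomplex $K\subset E$, a number $b$, and a finitely generated subgroup $\Gamma\subset N$ such that $x\in K$ and $\omega\in\Omega(b)\otimes\Gamma$ for all $(x,\omega)\in Q$.

\begin{prop}\label{bounded}
The bounded simply connected subcomplexes with finitely generated homotopy groups form an exhaustion of $Z$.
\end{prop}
\begin{proof}
Call such subcomplexes good. Bounded subcomplexes cover $Z$ and are closed under translations and finite unions. So it suffices to show that every bounded $Q\subset Z_i$ lies in a good one. In $Z_{d-1}=E$ a finite join will do.

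For the induction step, choose a good $Q_0\subset Z_{i-1}$ containing the image of $Q$. Only finitely many nondegenerate simplices of $E$ and finitely many monomials are involved in evaluating $P_i$ on $Q_0$. Hence the closed forms $P_{i,x}(\omega)$, $(x,\omega)\in Q_0$, all lie in one group $\Omega(b)\otimes\Gamma$ with $\Gamma\subset N_i$ finitely generated. The radial homotopy operator gives them primitives in $\Omega(b)\otimes\frac1{b!}\Gamma$.

Enlarge $b$ and $\Gamma$ so that $H=\Omega^i(b)\otimes\Gamma$ contains these primitives and the $N_i$-components of all simplices of $Q$. Let $Q_1\subset Z_i$ consist of the simplices over $Q_0$ whose $N_i$-component is in $H$. It is bounded and contains $Q$. The projection $Q_1\to Q_0$ is a principal fibration with the group $H\cap\ker\delta$. This simplicial abelian group is finitely generated in every dimension and trivial in dimensions less than $i$. As $i\ge2$, the complex $Q_1$ is good.
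\end{proof}

Thus $\Pi Z$ is defined. Finite subcomplexes of $Z$ are bounded, so we have an equivariant map $\Pi Y_d\to\Pi Z$. By \eqref{homotopy} it is an isomorphism on rational homotopy groups through degree $n$, and the higher homotopy groups of $\Pi Z$ vanish. Hence it is an isomorphism on rational homology through degree $n$.

Extend the coefficients of $P$ multilinearly over $A$. This gives a model $(N\otimes A,P^A)$. Under the identification $(N\otimes A)(R)=N(R\otimes A)$, the value $P^A_x(\omega)$ is $P_x(\omega)$ computed in the algebra $R\otimes A$. Let $Z^A$ be the realization of this model.

Evaluation at $g\in\pi$ is a ring homomorphism $A\to\Z$. So a simplex $(x,\omega)$ of $Z^A$ gives a family $(x,\omega(g))_{g\in\pi}$ of simplices of $Z$. This family lies in a bounded subcomplex, and it takes finitely many values in the case $MC$. We obtain equivariant maps
$$
Z^A\longrightarrow\Pi Z\longleftarrow\Pi Y_d .
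$$
Passing to the Borel constructions, we conclude that in $H_n(\pi;\Q)$
\begin{equation}\label{images}
\operatorname{im}H_n(Z^A/\pi;\Q)\subset\operatorname{im}H_n(B_d;\Q).
\end{equation}

\begin{prop}\label{key}
If $n\le(k+1)d$, then $F^kH_n(\pi;\Q)$ is contained in the image of $H_n(Z^A/\pi;\Q)$.
\end{prop}
\begin{proof}
Let $u\in\Omega^n(E;\Q)$ be a closed form whose class vanishes on $Z^A/\pi$. By duality over $\Q$, it suffices to show that $[u]$ annihilates $F^kH_n(\pi;\Q)$.

By Proposition~\ref{hirsch}, $u=D\phi$ for some $\phi\in\mathcal C^{n-1}(N\otimes A;\Q)$. All the variables have degree at least $d$, and $n-1<(k+1)d$. Therefore every monomial of $\phi$ is a product of at most $k$ variables.

We evaluate $\phi$ at an explicit solution of the equation $\delta\omega=P^A_x(\omega)$. Let $U\subset A_\Q=A\otimes\Q$ be a finite-dimensional subspace containing $1$. Place $U^*$ in degree $-1$. For $x\in E_p$ consider the differential algebra
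$$
R=\Omega_p\otimes\Lambda U^*,\qquad \delta\xi=\xi(1)\quad\text{for }\xi\in U^*.
$$
Let $\theta\in U^*\otimes U\subset(R\otimes A)^{-1}$ be the identity tensor. Then $\delta\theta=1$. Also $\theta^2=0$, since $\theta$ is odd and $A$ is commutative. Put
$$
c=P_x(0),\qquad \omega=\theta c\in N(R\otimes A).
$$
The constant term of the identity $DP=0$ reads
$$
\delta c+\sum_\nu c^\nu\frac{\partial P_x}{\partial y^\nu}(0)=0 .
$$
Since $\theta^2=0$, the nonlinear terms of $P_x$ vanish at $\omega$. Hence
$$
P_x(\omega)=c+\theta\sum_\nu c^\nu\frac{\partial P_x}{\partial y^\nu}(0)=c-\theta\,\delta c=\delta\omega .
$$
Now \eqref{chain} and the bound on the length of monomials give
\begin{equation}\label{primitive}
u_x=\delta(\phi_x(\omega)),\qquad\phi_x(\omega)\in\Omega_p\otimes\Lambda^{\le k}U^*.
\end{equation}

The elements $\phi_x(\omega)$ are compatible with restriction to smaller $U$, with the simplicial operators, and with the action of $\pi$ on the pairs $(x,U)$. For fixed $x$, their coefficients lie in a finite-dimensional subspace of $\Omega_p$ independent of $U$. So they define an element $\psi$ of the total complex $\Omega^*(E;\Hom(\mathcal K,\Q))$, where
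$$
\mathcal K=\big(\Q\to A_\Q\to\Lambda^2A_\Q\to\dots\to\Lambda^kA_\Q\big)
$$
lies in degrees $0,\dots,-k$ and has the differential $v\mapsto1\wedge v$. By \eqref{primitive}, the total differential of $\psi$ is $u$. Thus $[u]$ maps to zero in
$$H^n(\pi;\Hom(\mathcal K,\Q))=\Hom(H_n(\pi;\mathcal K),\Q).$$
In other words, $[u]$ annihilates the image of $H_n(\pi;\mathcal K)\to H_n(\pi;\Q)$.

After a rescaling of its terms, $\mathcal K$ is the $k$-th graded symmetric power of $J\otimes\Q$. So the projection $J^{\otimes k}\otimes\Q\to\Q$ factors through $\mathcal K$, and the above image contains $F^kH_n(\pi;\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k=\lceil n/d\rceil-1$. Then $kd<n\le(k+1)d$, and (3) means that $\alpha\in F^kH_n(\pi;\Q)$.

$(1)\Rightarrow(3)$ is Theorem~\ref{lower}.

$(3)\Rightarrow(2)$ follows from Proposition~\ref{key}, the inclusion \eqref{images}, and Proposition~\ref{universal}.

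$(2)\Rightarrow(1)$ is trivial.

It remains to exclude the values $0$ and $1$ for $\alpha\ne0$. If $\dim_{mc}\Wi M\le1$, then $\pi$ is virtually free~\cite{CLL}, and so $H_n(\pi;\Q)=0$.
\end{proof}

\section{Integral classes}

An integral class need not be represented by a manifold. We say that $X$ {\em carries} $\alpha\in H_n(\pi;\Z)$ if $\alpha\in f_*H_n(X;\Z)$.

Let $Y'_d$ be the quotient of $Y_d$ by its $(d-1)$-skeleton, exhausted by its finite subcomplexes.

\begin{prop}\label{moore}
Let $d\ge2$, and let $T$ be $Y_d$ or $Y'_d$. Then $\Pi T$ is $(d-1)$-connected, $H_d(\Pi T)=H_d(T)\otimes A$, and $H_i(\Pi T)=0$ for $d<i<2d$.
\end{prop}
\begin{proof}
The first two claims follow from \eqref{homotopy}. In the case $MC$ the third follows from the K\"unneth formula.

In the case $mc$ it suffices to consider $K^\pi$, where $K$ is a finite wedge of $d$-spheres with inclusions $\iota_l$. The group $G=\pi_d(K)\otimes A$ is torsion-free. Take a map of the Moore space $M(G,d)\to K^\pi$ inducing the identity on $\pi_d$. For $i\le2d-2$, composition identifies $\pi_i$ of both spaces with $G\otimes\pi_i(S^d)$. So the map is an isomorphism in these degrees.

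By Hilton's theorem, $\pi_{2d-1}(K)$ is generated by the Whitehead products $[\iota_l,\iota_{l'}]$ and the elements $\iota_l\circ h$ with $h\in\pi_{2d-1}(S^d)$. For $a\in A$, the image of our map in $\pi_{2d-1}(K)\otimes A$ contains $[a\iota_l,\iota_{l'}]=a[\iota_l,\iota_{l'}]$ and $(a\iota_l)\circ h$. The latter differs from $a(\iota_l\circ h)$ by an $A$-multiple of $[\iota_l,\iota_l]$, because the Whitehead square generates the kernel of suspension on $\pi_{2d-1}(S^d)$. So the map is onto on $\pi_{2d-1}$. By the Whitehead theorem it is onto on $H_i$ for $i<2d$.
\end{proof}

\begin{thm}\label{integral}
Let $2\le d<n\le2d$. A class $\alpha\in H_n(\pi;\Z)$ is carried by a finite complex $X$ with $\dim_\bullet\Wi X\le d$ if and only if it vanishes in $H_n(\pi;A_\bullet)$.
\end{thm}
\begin{proof}
The necessity is Theorem~\ref{lower} with $k=1$.

For the converse, put $V=H_d(Y_d)$ and consider the Serre spectral sequence of $B_d\to B\pi$. By Proposition~\ref{moore}, the only differential that can be nonzero on $\alpha$ is the cap product with the primary obstruction $e\in H^{d+1}(\pi;V\otimes A)$. This cap product factors as
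\begin{multline*}
H_n(\pi;\Z)\to H_n(\pi;A)\xrightarrow{\cap e}H_{n-d-1}(\pi;V\otimes A\otimes A)\\ \to H_{n-d-1}(\pi;V\otimes A),
\end{multline*}
where the last arrow comes from the multiplication in $A$. So $\alpha$ lifts to $H_n(B_d;\Z)$. A lift is supported on a finite connected complex. Attaching finitely many $1$- and $2$-cells, we make its map to $B_d$ an isomorphism on the fundamental groups. Apply Proposition~\ref{universal}(1).
\end{proof}

Below $n/2$ there are further obstructions, of Borsuk--Ulam type.

\begin{thm}\label{counter}
Let $j\ge3$ be odd, $\pi=\Z^j\times\Z_2$, and $\alpha=[T^j\times\R P^j]\in H_{2j}(\pi;\Z)$. Then $\depth_\bullet\alpha=\infty$, but every finite complex $X$ carrying $\alpha$ has $\dim_{mc}\Wi X\ge j$.
\end{thm}
\begin{proof}
The class $[\R P^j]\in H_j(\Z_2;\Z)$ has infinite depth by Theorem~\ref{lower} with $d=0$. By Proposition~\ref{depth}(2), so does $\alpha$.

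Suppose that $f_*z=\alpha$ and that $q:\Wi X\to Y_{j-1}$ is controlled. Let $h:\Wi X\to\R^j$ be a lift of the map $X\to T^j$. It is invariant under the generator $\tau$ of $\Z_2$. Compose $q$ with the simplexwise affine map $Y_{j-1}\to\R^j$ that sends $(g,i)$ to the $\Z^j$-component of $g$. The resulting map $h'$ is at bounded distance from $h$, and its image has measure zero. After adding a constant we may assume that $h'$ misses $0$.

Let $X'=\Wi X/\tau$, let $\lambda$ be the line bundle of the double cover $\Wi X\to X'$, and let $w=w_1(\lambda)$. The pair $(h'+h'\tau,\ h'-h'\tau)$ is a nowhere zero section of $\R^j\oplus\lambda^{\oplus j}$. Since $h$ is proper, the linear homotopy from this section to $(2h,0)$ has all its zeros in a compact set. Pulling back the mod $2$ Thom class, we get
$$
h^*\mu\smile w^j=0\quad\text{in }H_c^{2j}(X';\Z_2),
$$
where $\mu$ generates $H^j_c(\R^j;\Z_2)$. On the other hand, $z$ lifts to a locally finite class on $X'$ whose image in $\R^j\times\R P^l$, for large $l$, is $[\R^j]\times[\R P^j]$. So $h^*\mu\smile w^j$ takes the value $1$ on it. This is a contradiction.
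\end{proof}

\section{Essential manifolds of small macroscopic dimension}

\begin{proof}[Proof of Theorem~\ref{nilp}]
Let $0\ne\alpha\in H_n(\pi;\Q)$. An invariant mean is an equivariant map $A_{MC}\otimes\Q\to\R$ that extends $\Q\subset\R$. Hence $\depth_{MC}\alpha=0$, and every manifold that rationally represents $\alpha$ has $\dim_{MC}\Wi M=n$. This part is known \cite{D2,D3}. By Theorem~\ref{main} and Proposition~\ref{depth}(1), it remains to show that $\depth_{mc}\alpha\ge m-n$.

Mal'cev coordinates $x_1,\dots,x_m$ identify the set $\pi$ with $\Z^m$. Rational polynomials have bounded denominators on $\Z^m$, so
$$\mathcal O=\Q[x_1,\dots,x_m]\subset A_{mc}\otimes\Q.$$
This is the ring of regular functions on the unipotent Mal'cev completion of $\pi$. Thus it is a submodule which is {\em locally unipotent}, that is, a union of finite-dimensional unipotent modules.

The last element $t$ of the Mal'cev basis is central and shifts $x_m$ by one. So $t-1$ is surjective on $\mathcal O$, and its kernel is the analogous ring for $\pi/\langle t\rangle$. The Hochschild--Serre spectral sequence and induction on $m$ give $H_i(\pi;\mathcal O)=0$ for $i<m$. By extensions and direct limits, $H_i(\pi;\mathcal O\otimes L)=0$ for $i<m$ and all locally unipotent $\Q\pi$-modules $L$. Therefore the connecting homomorphisms
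$$
H_{i+1}(\pi;(\mathcal O/\Q)^{\otimes(a+1)})\to H_i(\pi;(\mathcal O/\Q)^{\otimes a})
$$
are onto for $i<m$. So $\alpha$ comes from $H_m(\pi;(\mathcal O/\Q)^{\otimes(m-n)})$. By naturality, it lies in the image of $\partial^{m-n}$.
\end{proof}

Rationally essential manifolds with $\dim_{MC}\Wi M<n$ were first constructed in~\cite{D1}. Here too the dimension can be brought down to two.

\begin{thm}
Every closed oriented aspherical manifold $M_0$ of dimension $n\ge4$ receives a map of nonzero degree from a closed manifold $M$ with $\dim_{MC}\Wi M=2$.
\end{thm}
\begin{proof}
The free group $\Z*\Z$ is not amenable, so the class of a point vanishes in $H_0(\Z*\Z;A_{MC})$~\cite{BW}. Let $k=\lceil n/2\rceil-1$ and $\pi=\pi_1(M_0)\times(\Z*\Z)^k$. By Proposition~\ref{depth}(2), the class $[M_0]\times[pt]$ has $\depth_{MC}\ge k$. Apply Theorem~\ref{main} and project $B\pi$ to $M_0$.
\end{proof}

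So far we were free to choose the manifold within its class. Our last theorem concerns a given manifold. Its assumption on $\pi$ is the vanishing property behind \cite[Theorem 6.3]{D3}. It holds, for example, for the group of any closed aspherical manifold of dimension greater than $n$.

\begin{thm}\label{given}
Let $M$ be a closed smooth $n$-manifold whose fundamental group satisfies $H_i(\pi;A_{mc})=0$ for $i\le n$. Let $1\le r<n/2$, and suppose that the abelian groups $H_i(\Wi M;\Z)$ are finitely generated for $i<r$. Then $\dim_{mc}\Wi M\le n-r$.
\end{thm}
\begin{proof}
Put $d=n-r$, so that $n\le2d-1$. Let $\mathbf T$ be the Thom spectrum of the stable normal bundle of $\Wi M$, with the Thom class in degree zero. For a $\pi$-space $W$ put
$$h(W)=\pi_n\big((\mathbf T\wedge SW)_{h\pi}\big),$$
where $SW$ is the unreduced suspension.

We use the following result of Klein and Williams \cite[\S\S3--4]{KW}. The bundle $\Wi M\times_\pi W\to M$ has an Euler characteristic $\chi(W)\in h(W)$. It is natural in $W$, and it vanishes if the bundle has a section. Conversely, if $W$ is $(d-1)$-connected, $n\le2d-1$, and $\chi(W)=0$, then there is a section.

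Take $W=|\Pi Y_d|$ and $W'=|\Pi Y'_d|$. The space $W'$ has a fixed point, so $\chi(W')=0$. By Proposition~\ref{universal}(1), it suffices to show that $h(W)\to h(W')$ is injective.

For $s<r$ the $\pi$-module $G_s=\pi_s(\mathbf T)$ is finitely generated as an abelian group. The substitution $\varphi(g)\mapsto g^{-1}\varphi(g)$ identifies the module $G_s\otimes A$ with the one for the trivial action on $G_s$. So the universal coefficient theorem gives
\begin{equation}\label{vanish}
H_i(\pi;G_s\otimes A)=0\qquad(i\le n,\ s<r).
\end{equation}

Let $C_*=C_*(Y_d)$ and $V=H_d(Y_d)$. By Proposition~\ref{moore} and the Atiyah--Hirzebruch spectral sequence,
$$\pi_t(\mathbf T\wedge SW)=G_{t-d-1}\otimes V\otimes A\qquad (t\le n).$$
The same holds for $W'$ with $C_d$ in place of $V$. Consider the homotopy orbit spectral sequences
$$E^2_{p,t}=H_p(\pi;\pi_t(\mathbf T\wedge SW))$$
for $W$ and for $W'$. Since $C_d$ is free, $h(W')=H_0(\pi;G_{r-1}\otimes C_d\otimes A)$.

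For $W$ we shift dimensions along the exact sequence
$$0\to V\to C_d\to\dots\to C_0\to\Z\to0.$$
For $1\le p\le r-1$, this and \eqref{vanish} give
$$E^2_{p,n-p}=H_{p+d+1}(\pi;G_{r-1-p}\otimes A)=0.$$
The terms with $p\ge r$ are zero as well. Hence $H_0(\pi;G_{r-1}\otimes V\otimes A)$ maps onto $h(W)$. The kernel of its map to $h(W')$ is $H_{d+1}(\pi;G_{r-1}\otimes A)$, which vanishes by \eqref{vanish}. Thus $h(W)\to h(W')$ is injective.
\end{proof}

EXAMPLE. Let $M$ be the $l$-th symmetric product of a closed oriented surface of genus $g>l\ge2$. It is a rationally essential $2l$-manifold with the group $\Z^{2g}$, and it has an $l$-connected map to $T^{2g}\times\mathbb CP^\infty$ (see \cite[\S3]{DDJ}). So Theorem~\ref{given} applies with $r=l-1$. On the other hand, a subtorus $T^l\subset T^{2g}$ lifts to $M$ up to homotopy. This gives a continuous coarse imbedding $\R^l\to\Wi M$, and $\dim_{mc}\R^l=l$ by Lebesgue's covering theorem. Therefore
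$$
l\le\dim_{mc}\Wi M\le l+1,\qquad\dim_{MC}\Wi M=2l .
$$
Our argument does not decide between the two values of $\dim_{mc}\Wi M$.

\end{document}
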